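\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bIO}{\beta_{\mathrm{IO}}}
\newcommand{\binit}{\beta_{\mathrm{init}}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rg}{\mathrm{g}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exceeding the Individually-Optimal Threshold of Dense CDMA Systems
by Spatial Coupling and Regular Sparse Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
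Takeuchi, Tanaka, and Kawabata showed that spatial coupling raises the
belief-propagation (BP) threshold of sparsely-spread code-division
multiple-access (CDMA) systems to the individually-optimal threshold $\bIO$
of dense CDMA. Their analysis sends the row weight $r$ to infinity before
the coupling width $W$, and in that order of limits $\bIO$ is known to be
best possible. In this paper, the same ensemble and the same exact BP
receiver are analyzed without the dense limit. At every signal-to-noise
ratio (SNR) for which $\bIO$ exists, the BP threshold is proved to be
$\bIO+\kappa/r+O(r^{-2}+e^{-\theta W})$, with $\theta>0$ and with $\kappa$
in closed form. The coefficient $\kappa$ is positive once $r/(W+1)$ exceeds
an explicit constant. Hence BP supports loads strictly above $\bIO$, even
after the rate loss of coupling is counted. A converse shows that no
receiver for this ensemble improves on $\kappa$. The term of order $1/r$ in
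the mean-squared error is also determined, at every load and SNR off the
phase boundary. Under the same kind of condition on $r/(W+1)$, it shows that
BP strictly outperforms the optimal receiver for dense CDMA.
\end{abstract}

\begin{IEEEkeywords}
Code-division multiple-access (CDMA) systems, regular sparse spreading,
spatial coupling, belief propagation, individually-optimal (IO) detection,
density evolution, finite-degree correction.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{M}{ultiuser} detection for randomly-spread code-division
multiple-access (CDMA) systems is governed by two critical values of the
system load $\beta$, the number of users per chip. Tanaka~\cite{Tanaka02}
used the replica method to describe the individually-optimal (IO) receiver
for binary symbols and dense spreading sequences. His prediction has since
been proved for Gaussian chips~\cite{Reeves19,Barbier20}. At high
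signal-to-noise ratio (SNR), the error of the IO receiver jumps at a load
$\bIO$, called the IO threshold. Iterative receivers based on belief
propagation (BP)~\cite{Kabashima03} undergo a similar jump at a smaller load.

Spatial coupling~\cite{Kudekar11} closes this gap. Takeuchi, Tanaka, and
Kawabata~\cite{TTK} applied it to sparsely-spread CDMA (SCDMA) systems; see
also Schlegel and Truhachev~\cite{Schlegel13}. In the spatially-coupled
SCDMA (SC-SCDMA) ensemble of \cite{TTK}, each chip carries $r$ symbols,
taken in equal numbers from $W+1$ consecutive positions. The number of users
is sent to infinity first. The dense limit $r\to\infty$ comes next, and it
reduces density evolution (DE) to a scalar
recursion~\cite{Montanari06,Guo08}. The main theorem
\cite[Theorem~4]{TTK} states that the BP threshold is then at least $\bIO$
for wide coupling and long chains, and equality is conjectured in
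\cite[Remark~2]{TTK}. The theory of coupled scalar
recursions~\cite{Yedla14,Kudekar15}, to which \cite{Donoho13} is closely
related, gives both inequalities. Nothing more can therefore be gained in
that order of limits.

The aim of this paper is to find out what the dense limit discards. Sparse
spreading of finite degree has been studied with the replica
method~\cite{Yoshida06,Raymond07}. For Gaussian symbols, Shental, Zaidel,
and Shamai~\cite{Shental17,Zaidel18} showed that regular sparse spreading
has a larger sum capacity than dense random spreading. That result is the
closest precedent for ours, but it concerns a model with no threshold.
Threshold saturation at finite degree is known for low-density codes with
randomized coupling~\cite{Kumar14}, and it is listed as open for structured
couplings in the survey~\cite{Qiu26}. To our knowledge, the threshold of the
SC-SCDMA ensemble has not been determined at finite $r$.

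The main contribution of this paper is the formula
\begin{equation} \label{intro}
\beta_{\mathrm{BP}}^{(\mathrm{SC})}(r,W)
=\bIO+\frac{\kappa}{r}+O(r^{-2}+e^{-\theta W}),
\end{equation}
valid for all large $W$ and every admissible $r$. Apart from an explicit
term due to the rounding of column weights, the coefficient is
\begin{equation} \label{kappa0}
\kappa_{0}=\frac{(1-\eta_{\rb})^{2}-(1-\eta_{\rg})^{2}}
{4\{C(s_{\rg})-C(s_{\rb})\}}>0.
\end{equation}
Here $s_{\rb}<s_{\rg}$ are the signal-to-interference ratios (SIRs) of the
bad and good phases that coexist at $\bIO$. The quantities
$\eta_{\rb}<\eta_{\rg}$ are the corresponding multiuser efficiencies, and
$C(s)$ is the capacity of the binary-input Gaussian channel in nats. Thus
the inequality of \cite{TTK} becomes strict, with no change to the ensemble
or to the receiver. We also prove that the IO threshold of the coupled
ensemble obeys (\ref{intro}), so that $\kappa$ is optimal among all
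receivers. Changing the signatures, for instance to orthogonally invariant
ones~\cite{Takeuchi24}, is a different way to move the threshold and is not
considered here.

The proof has two steps. We first show that the exact DE is still described
by one scalar per position, up to an error $O(r^{-2})$. The corrected
equations couple the positions through two window averages rather than one,
but they have a potential. We then show that a stationary front can join two
phases only if their potentials agree up to $O(e^{-\theta W})$. The potential
and the idea of shifting a monotone profile come from \cite{TTK,Yedla14}.
Exponential accuracy for analytic recursions was suggested in
\cite{Yedla14} on the basis of \cite{Hassani12}. We use it only as a tool,
and obtain it by an interpolation in the spirit of Neishtadt's averaging
theorem~\cite{Neishtadt84}. The converse combines the genie argument of
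\cite{Montanari06,Guo08} with the observation, used in \cite{Giurgiu16},
that the boundary of a long chain has a negligible effect on the entropy.

The paper is organized as follows. Section~\ref{sec2} recalls the SC-SCDMA
ensemble, and Section~\ref{sec3} defines the receivers. Section~\ref{sec4}
states the main results. Section~\ref{sec5} analyzes the corrected DE
equations and proves the results on thresholds. Section~\ref{sec6} concludes
the paper and lists what remains open. Three technical proofs are placed in
the appendices.

\subsection{Notation}
The mean and variance are written $\E$ and $\V$, and $\{x\}$ is the
fractional part of $x$. The letter $k$ indexes symbol positions and $l$
indexes chip positions. We put $\partial k=\{k,\ldots,k+W\}$ and
$\partial l=\{l-W,\ldots,l\}$. For a sequence $\bs{s}=(s_{k})$, a function
$f$, and a sequence $(g_{l})$, the window averages are
\begin{equation}
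\bar{f}_{l}=\frac{1}{W+1}\sum_{k\in\partial l}f(s_{k}),\qquad
\langle g\rangle_{k}=\frac{1}{W+1}\sum_{l\in\partial k}g_{l}.
\end{equation}
Inequalities between sequences are componentwise, and $\bs{1}$ is the
all-one sequence.

Consider the additive white Gaussian noise (AWGN) channel $\sqrt{s}\,b+Z$,
with $b$ uniform on $\{\pm1\}$ and $Z\sim\mathcal{N}(0,1)$. Let $C(s)$ be its
mutual information in nats and $\xi(s)$ its minimum mean-squared error (MSE).
It is known~\cite{Guo05,Guo11} that
\begin{equation} \label{xi}
C'(s)=\frac{\xi(s)}{2},\qquad
\xi(s)=\E[\sech^{2}(s+\sqrt{s}Z)],\qquad
\xi'(s)=-\E[\sech^{4}(s+\sqrt{s}Z)].
\end{equation}
A shift of $Z$ gives
\begin{equation} \label{xi2}
\xi(s)=e^{-s/2}\E[\sech(\sqrt{s}Z)],\qquad
\xi'(s)=-e^{-s/2}\E[\sech^{3}(\sqrt{s}Z)].
\end{equation}
Hence $\xi$ is smooth on $[0,\infty)$ and analytic on $(0,\infty)$, and
$\xi'<0$.

The noise variance $\sigma^{2}$ and a reference load $\beta_{0}>0$ are fixed
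throughout. The estimates concern loads at most $\bmax=\beta_{0}+1$.
Constants, including those in $O(\cdot)$, depend only on $\sigma^{2}$ and
$\beta_{0}$. In particular, they are independent of $r$, $W$, the chain
length, the position, and the iteration.

\section{System Model} \label{sec2}
\subsection{Spatially-Coupled SCDMA Systems}
We use the $(r,L,W)$-quasi-regular ensemble of \cite[Example~3]{TTK}.
Positions are taken modulo $L$, where $L>W\geq1$. At position $k$, the $K$
users send a vector $\bs{b}_{k}$ of independent uniform symbols in
$\{\pm1\}$. Position $l$ has $N_{l}$ chips and load $\beta_{l}=K/N_{l}$. The
row weight is $r=(W+1)r_{0}$ for a positive integer $r_{0}$. With
$c_{l}=r/\beta_{l}$, the received vectors are
\begin{equation} \label{model}
\bs{y}_{l}=\frac{1}{\sqrt{c_{l}}}\sum_{k\in\partial l}
\bs{X}_{l,k}\bs{b}_{k}+\bs{w}_{l},\qquad
\bs{w}_{l}\sim\mathcal{N}(\bs{0},\sigma^{2}\bs{I}).
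\end{equation}
The matrices $\bs{X}_{l,k}\in\{0,\pm1\}^{N_{l}\times K}$ are independent.
Each is uniform among the matrices whose row weights are $r_{0}$ and whose
column weights are $\lfloor r_{0}/\beta_{l}\rfloor$ or
$\lfloor r_{0}/\beta_{l}\rfloor+1$. The average energy per symbol is one.

The positions $l=0,\ldots,W-1$ form the initialization phase and have load
$\binit$. The others form the communication phase and have load $\beta$. We
assume
\begin{equation} \label{seed}
0<\binit\leq\tfrac{1}{2}\beta_{0}\,\xi(1/\sigma^{2}).
\end{equation}
Since $\binit$ is positive, the average load $\bar{\beta}$, given by
\begin{equation} \label{average}
\frac{1}{\bar{\beta}}=\frac{1}{\beta}
+\frac{W}{L}\left(\frac{1}{\binit}-\frac{1}{\beta}\right),
\end{equation}
tends to $\beta$ as $L\to\infty$.

The ratio of the variance to the mean of a column weight in a block of load
$\beta$ is
\begin{equation} \label{fano}
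\vartheta(\beta)=\frac{\beta}{r_{0}}\left\{\frac{r_{0}}{\beta}\right\}
\left(1-\left\{\frac{r_{0}}{\beta}\right\}\right)
\leq\min\left(1,\frac{\beta}{4r_{0}}\right).
\end{equation}
This function is continuous, and $|\vartheta'(\beta)|\leq2/\beta$ wherever it
is differentiable.

\subsection{Factor Graph Representation}
As in \cite{TTK}, we let $K\to\infty$ with the loads, $r$, $L$, and $W$
fixed. A neighborhood of fixed depth in the factor graph then converges in
law to that of the following random tree~\cite{Richardson08}. A function node
at position $l$ has $r_{0}$ neighbors at each position in $\partial l$. The
root variable node, at position $k$, has $d_{l}$ neighbors at each
$l\in\partial k$. The $d_{l}$ are independent and take the two column weights
above, with
\begin{equation} \label{degrees}
\E[d_{l}]=\frac{c_{l}}{W+1},\qquad
\V[d_{l}]=\vartheta(\beta_{l})\E[d_{l}].
\end{equation}
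For a variable node entered from position $l$, the number $d_{l}$ of
children there is replaced by $d_{l}^{*}-1$, where $d_{l}^{*}$ is the
size-biased version of $d_{l}$. Thus
$\E[d_{l}^{*}-1]=\E[d_{l}]+\vartheta(\beta_{l})-1$. The edges carry
independent uniform signs.

\section{Iterative Receivers} \label{sec3}
\subsection{Belief Propagation}
We represent each message by a posterior mean. A variable node sends
$m=\tanh(\sum_{e}\artanh t_{e})$, where the $t_{e}$ are the messages on its
other edges. Its estimate is the same expression with all edges included. A
function node sends the posterior mean $t$ of the target symbol given the
received chip, when the other $r-1$ symbols are independent with the incoming
messages as their means. Initially $m=0$. This is the exact BP receiver of
\cite{TTK}. The interference on a chip takes at most $r$ values, so that one
message can be computed by convolution in $O(r^{2})$ operations.

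The genie-aided BP receiver is initialized with the true symbols instead. On
the tree, each message of either receiver is a conditional expectation. As
the iteration $i$ increases, it forms a bounded martingale for BP and a
bounded reverse martingale for genie-aided BP. All messages therefore
converge in law. For every $i$, the MSE of genie-aided BP is a lower bound on
the MSE of the IO receiver as $K\to\infty$~\cite{Montanari06,Guo08}.

\subsection{Performance Measures}
Let $\mathrm{mse}_{k}(i)$ be the MSE of BP at position $k$ in iteration $i$,
in the limit $K\to\infty$. Let $\bs{b}$ collect all symbols, and let $\bs{Y}$
collect all received vectors and spreading matrices. We define
\begin{align}
\mathcal{E}_{\mathrm{BP}}(\beta)&=\sup_{L>W}\max_{k}\lim_{i\to\infty}
\mathrm{mse}_{k}(i),\\
\mathcal{E}_{\mathrm{IO}}(\beta)&=\liminf_{L\to\infty}\liminf_{K\to\infty}
\frac{1}{KL}\E\bigl[\|\bs{b}-\E[\bs{b}|\bs{Y}]\|^{2}\bigr].
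\end{align}
The first is the worst case over positions and chain lengths. The second
bounds the average MSE of every receiver on long chains from below. Clearly
$\mathcal{E}_{\mathrm{IO}}\leq\mathcal{E}_{\mathrm{BP}}$.

\section{Main Results} \label{sec4}
\subsection{Density Evolution Analysis}
Put $S=1+(2+\bmax)/\sigma^{2}$. For a load $\beta$, with
$\vartheta=\vartheta(\beta)$, let
\begin{equation} \label{phi}
\varphi=\xi^{2}+\vartheta\xi',\qquad
\omega=\frac{\varphi'}{2\xi'}=\xi+\frac{\vartheta\xi''}{2\xi'}.
\end{equation}
For a sequence $\bs{s}$ with values in $[0,S]$ and for $x\in[0,S]$, define
\begin{equation} \label{J}
J_{l}^{\beta}(\bs{s};x)=q_{l}+\frac{\beta}{r}
\left(\omega(x)q_{l}^{2}-\beta q_{l}^{3}\bar{\varphi}_{l}\right),\qquad
q_{l}=\frac{1}{\sigma^{2}+\beta\bar{\xi}_{l}}.
\end{equation}

\begin{theorem} \label{theorem1}
Suppose that all loads are at most $\bmax$. There is a sequence
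$\bs{s}\in[0,S]^{L}$ such that the MSE of BP at position $k$ converges to
$\xi(s_{k})+O(r^{-2})$ as $i\to\infty$, and
\begin{equation} \label{DE}
s_{k}=\frac{1}{W+1}\sum_{l\in\partial k}J_{l}^{\beta_{l}}(\bs{s};s_{k})
+O(r^{-2}).
\end{equation}
The same statement holds for genie-aided BP. It remains true if each symbol
is also observed through an independent AWGN channel of SNR
$\gamma\leq r^{-2}$. It also remains true if some chip positions are deleted,
with the corresponding terms in (\ref{DE}) replaced by zero.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appA}.
\end{IEEEproof}

Dropping the terms of order $1/r$ from (\ref{DE}) gives the fixed points of
the DE equations in \cite{TTK}.

\subsection{Threshold Analysis}
The dense uncoupled system is described~\cite{Tanaka02} by the global
minimizer of the free energy
\begin{equation} \label{free}
F_{\beta}(s)=\beta C(s)
+\tfrac{1}{2}\left(\sigma^{2}s-\ln(\sigma^{2}s)-1\right).
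\end{equation}
Its stationary points are the solutions of
\begin{equation} \label{FP}
\frac{1}{s}=\sigma^{2}+\beta\xi(s).
\end{equation}
To a solution $s$ we attach the multiuser efficiency and the slope of the
dense recursion,
\begin{equation} \label{eta}
\eta=\sigma^{2}s=1-\beta s\xi(s)\in(0,1),\qquad
\lambda=-\beta s^{2}\xi'(s)>0.
\end{equation}
The next lemma shows that bistability need not be assumed.

\begin{lemma} \label{lemma_three}
Equation (\ref{FP}) has at most three solutions, counted with multiplicity.
With the exception of one pair $(\beta,\sigma^{2})$, every global minimizer
of $F_{\beta}$ satisfies $\lambda<1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

Following \cite{TTK}, the IO threshold $\bIO$ is the load at which
$F_{\beta}$ has two global minimizers $s_{\rb}<s_{\rg}$. Such a load exists
when the SNR is high enough. (The proofs apply to any load with this
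property.) There is a local maximizer $s_{\ru}$ between the two minimizers.
By Lemma~\ref{lemma_three} these three solutions are simple and there are no
others. We write $\eta_{\rb},\eta_{\rg}$ and $\lambda_{\rb},\lambda_{\rg}<1$
for the values of (\ref{eta}) at the minimizers.

\begin{definition}[Thresholds at Finite Degree]
The BP threshold $\beta_{\mathrm{BP}}^{(\mathrm{SC})}(r,W)$ is the supremum
of the loads $\beta_{\mathrm{th}}$ such that
$\mathcal{E}_{\mathrm{BP}}(\beta)<\xi(s_{\ru})$ for all
$\beta\in(0,\beta_{\mathrm{th}})$. The threshold
$\bIO^{(\mathrm{SC})}(r,W)$ is defined in the same way from
$\mathcal{E}_{\mathrm{IO}}$.
\end{definition}

The level $s_{\ru}$ could be replaced by any fixed number in
$(s_{\rb},s_{\rg})$, because the MSE jumps across the whole interval. The
following is our main result.

\begin{theorem} \label{theorem2}
Suppose that $\bIO$ exists, take $\beta_{0}=\bIO$, and let
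\begin{equation} \label{kappa}
\kappa=\frac{(1-\eta_{\rb})^{2}-(1-\eta_{\rg})^{2}
-\vartheta(\bIO)\bIO(\lambda_{\rb}-\lambda_{\rg})}
{4\{C(s_{\rg})-C(s_{\rb})\}}.
\end{equation}
There are positive constants $A$, $\theta$, $\delta$, and $W_{0}$ with the
following property. Let $W\geq W_{0}$, let $r$ be any positive multiple of
$W+1$, and put $\varepsilon=A(r^{-2}+e^{-\theta W})$.
\begin{enumerate}
\item If $0<\beta\leq\bIO+\kappa/r-\varepsilon$, then
$\mathcal{E}_{\mathrm{BP}}(\beta)\leq\xi(s_{\rg})+A/r$.
\item If $\bIO+\kappa/r+\varepsilon\leq\beta\leq\bIO+\delta$, then
$\mathcal{E}_{\mathrm{IO}}(\beta)\geq\xi(s_{\rb})-A/r$.
\end{enumerate}
Consequently,
\begin{equation} \label{main}
\bIO+\frac{\kappa}{r}-\varepsilon
\leq\beta_{\mathrm{BP}}^{(\mathrm{SC})}(r,W)
\leq\bIO^{(\mathrm{SC})}(r,W)
\leq\bIO+\frac{\kappa}{r}+\varepsilon.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec5_3}.
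\end{IEEEproof}

Letting $r\to\infty$ and then $W\to\infty$ in (\ref{main}) recovers the
inequality of \cite[Theorem~4]{TTK} and the equality conjectured there. At
finite $r$ we obtain more.

\begin{corollary} \label{corollary}
Let $D=(1-\eta_{\rb})^{2}-(1-\eta_{\rg})^{2}$, and let $\kappa_{0}$ be given
by (\ref{kappa0}). If $W$ is large enough and
\begin{equation} \label{range}
\frac{\bIO^{2}}{2D}(W+1)\leq r\leq e^{\theta W/2},
\end{equation}
then
\begin{equation}
\beta_{\mathrm{BP}}^{(\mathrm{SC})}(r,W)\geq\bIO+\frac{\kappa_{0}}{4r}>\bIO.
\end{equation}
Moreover, BP reaches the good phase at every position with an average load
$\bar{\beta}>\bIO$, for a chain of length $L=O(rW/\binit)$.
\end{corollary}
\begin{IEEEproof}
We have $|\lambda_{\rb}-\lambda_{\rg}|<1$. By (\ref{fano}) and
(\ref{range}), $\vartheta(\bIO)\bIO\leq\bIO^{2}/(4r_{0})\leq D/2$. Hence
$\kappa\geq\kappa_{0}/2$. Also $\varepsilon\leq2Ar^{-2}\leq\kappa_{0}/(4r)$
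for large $W$. For the last statement, use (\ref{average}) with
$\beta=\bIO+\kappa_{0}/(4r)$.
\end{IEEEproof}

The gain is not confined to the threshold. The next theorem applies at every
SNR, including those at which there is no phase transition.

\begin{theorem} \label{theorem3}
Suppose that $F_{\beta}$ has a unique global minimizer $s$ and that
$\lambda<1$ there. Take $\beta_{0}=\beta$. For all large $W$ and every
positive multiple $r$ of $W+1$, both $\mathcal{E}_{\mathrm{BP}}(\beta)$ and
$\mathcal{E}_{\mathrm{IO}}(\beta)$ equal $\xi(s+\mu/r)+O(r^{-2})$, where
\begin{equation} \label{mu}
\mu=\frac{1}{1-\lambda}\left[s\eta(1-\eta)+\vartheta(\beta)\beta s^{2}
\left(\frac{\xi''(s)}{2\xi'(s)}-\beta s\xi'(s)\right)\right].
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec5_3}.
\end{IEEEproof}

By (\ref{fano}), $\mu$ is bounded below by a positive constant when $r_{0}$
is large enough. BP then has a strictly smaller MSE than the value $\xi(s)$
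attained by the IO receiver for dense CDMA.

\begin{remark}
Three effects of order $1/r$ enter (\ref{J}). A chip contains $r-1$
interferers rather than $r$. A message to a chip omits that chip, which is a
loss. The interference variance fluctuates in a way known to the receiver,
which is a gain. The last two effects partly cancel. For $\vartheta=0$, the
net result is to raise the free energy of each phase by $(1-\eta)^{2}/(4r)$.
The bad phase is raised more, and the threshold moves up. As an illustration
only, at $1/\sigma^{2}=10$~dB one has $\bIO\approx1.98$~\cite{TTK},
$\eta_{\rb}\approx0.10$, $\eta_{\rg}\approx0.94$, and
$\kappa_{0}\approx0.58$.
\end{remark}

\section{Study of the Corrected Density Evolution} \label{sec5}
\subsection{Potential} \label{sec5_1}
Sections~\ref{sec5_1} and \ref{sec5_2} concern only the scalar equations,
with positions in $\mathbb{Z}$. Let $h_{0}=O(r^{-2})$ be a bound on the
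absolute value of the error term in (\ref{DE}). Fix
$\beta\in[3\beta_{0}/4,\bmax]$ and $|h|\leq h_{0}$. We always assume that $W$
exceeds a suitable constant. Since $r>W$, this makes $r$ large as well. On
$[0,S]^{\mathbb{Z}}$, define
\begin{equation} \label{T}
\T_{k}(\bs{s})=h+\frac{1}{W+1}\sum_{l\in\partial k}
J_{l}^{\beta}(\bs{s};s_{k}).
\end{equation}
Its values lie in the interval
$I=[1/(2\sigma^{2}+2\bmax),\,2/\sigma^{2}]\subset(0,S)$. For
$k\in\partial l$,
\begin{equation} \label{monotone}
\frac{\partial J_{l}^{\beta}(\bs{s};x)}{\partial s_{k}}
=\frac{\beta q_{l}^{2}|\xi'(s_{k})|+O(1/r)}{W+1}>0,\qquad
\frac{\partial J_{l}^{\beta}(\bs{s};x)}{\partial x}=O(1/r).
\end{equation}
Thus $\T_{k}$ is nondecreasing in $s_{j}$ for $j\neq k$, and the map
$\bs{s}\mapsto(\bs{s}+\T(\bs{s}))/2$ preserves order. For constant sequences
we write $T(x)=\T_{k}(x\bs{1})$. By a \emph{phase} we mean a solution of
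$T(x)=x$.

Consider the formal sum
\begin{equation} \label{Phi}
\Phi(\bs{s})=\sum_{l}\left[\frac{1}{2}
\ln\left(1+\frac{\beta\bar{\xi}_{l}}{\sigma^{2}}\right)
+\frac{\beta^{2}}{4r}q_{l}^{2}\bar{\varphi}_{l}\right]
+\beta\sum_{k}\left[C(s_{k})-\frac{s_{k}-h}{2}\xi(s_{k})\right].
\end{equation}
If two sequences have a summable difference, the difference of their values
of $\Phi$ is defined term by term and converges absolutely. From (\ref{xi})
and (\ref{phi}),
\begin{equation} \label{gradient}
\frac{\partial\Phi}{\partial s_{k}}
=\frac{\beta}{2}\xi'(s_{k})\left(\T_{k}(\bs{s})-s_{k}\right).
\end{equation}
The value of (\ref{Phi}) per position on a constant sequence is
\begin{equation} \label{U}
U(x)=\tilde{F}_{\beta}(x)
+\frac{\beta^{2}\varphi(x)}{4r(\sigma^{2}+\beta\xi(x))^{2}}
+\frac{\beta h}{2}\xi(x),
\end{equation}
where
\begin{equation}
\tilde{F}_{\beta}(x)=\beta C(x)+\frac{1}{2}\left[
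\ln\left(1+\frac{\beta\xi(x)}{\sigma^{2}}\right)-\beta x\xi(x)\right]
\end{equation}
is the second form of the free energy in \cite{TTK}. The stationary points of
$\tilde{F}_{\beta}$ are the solutions of (\ref{FP}). At each of them,
\begin{equation} \label{Ftilde}
\tilde{F}_{\beta}=F_{\beta},\qquad
\frac{\partial\tilde{F}_{\beta}}{\partial\beta}=C,\qquad
\tilde{F}_{\beta}''=\frac{\beta}{2}|\xi'|(1-\lambda).
\end{equation}
Since $U'(x)=\frac{\beta}{2}\xi'(x)(T(x)-x)$, the phases are the stationary
points of $U$.

\begin{lemma} \label{lemma_Jensen}
If $p_{k}=x_{0}$ for all but finitely many $k$, then
$\Phi(\bs{p})-\Phi(x_{0}\bs{1})\geq\sum_{k}(U(p_{k})-U(x_{0}))$.
\end{lemma}
\begin{IEEEproof}
Fix $l$, and let $v$ be the empirical variance of the numbers $\xi(p_{k})$,
$k\in\partial l$. Compare the $l$th bracket in (\ref{Phi}) with the average,
over $k\in\partial l$, of its values on the constant sequences $p_{k}\bs{1}$.
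By strict concavity, the logarithmic term exceeds its average by at least a
positive constant times $v$. The function $\varphi\circ\xi^{-1}$ is smooth on
$[\xi(S),1]$. A Taylor expansion about $\bar{\xi}_{l}$ therefore shows that
the other term differs from its average by $O(v/r)$. The bracket is thus at
least its average, and we sum over $l$.
\end{IEEEproof}

\subsection{Stationary Fronts} \label{sec5_2}
A \emph{front} is a monotone solution of $\bs{s}=\T(\bs{s})$ on $\mathbb{Z}$.
Its limits $s_{-\infty}$ and $s_{+\infty}$ are phases.

\begin{lemma} \label{lemma_front}
There are constants $A_{0},\theta>0$ such that every front satisfies
$|U(s_{+\infty})-U(s_{-\infty})|\leq A_{0}e^{-\theta W}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appC}.
\end{IEEEproof}

We call a phase $x_{*}$ \emph{dominant} if
$U(x)-U(x_{*})>A_{0}e^{-\theta W}$ for every other phase $x$. The next lemma
says that a dominant phase absorbs every finite defect.

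\begin{lemma} \label{lemma_sweep}
Let $x_{*}$ be dominant, and let $\bs{s}\in[0,S]^{\mathbb{Z}}$ satisfy
$s_{k}=x_{*}$ for all but finitely many $k$. Each of the following conditions
implies $\bs{s}=x_{*}\bs{1}$.
\begin{enumerate}
\item $\bs{s}\leq x_{*}\bs{1}$ and $\T(\bs{s})\leq\bs{s}$.
\item $\bs{s}\geq x_{*}\bs{1}$ and $\T(\bs{s})\geq\bs{s}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Assume the first condition and $\bs{s}\neq x_{*}\bs{1}$. We construct a front
that contradicts Lemma~\ref{lemma_front}. After a translation, $s_{k}=x_{*}$
for $k<0$.

\emph{An upper barrier.} Put $\hat{s}_{k}=\min_{j\leq k}s_{j}$. For each $k$,
some translate of $\bs{s}$ lies above $\hat{\bs{s}}$ and touches it at $k$.
By (\ref{monotone}), $\T(\hat{\bs{s}})\leq\hat{\bs{s}}$. The sequence
$\hat{\bs{s}}$ is nonincreasing and is eventually equal to a constant
$x^{\circ}<x_{*}$, for which $T(x^{\circ})\leq x^{\circ}$. Since $T(0)>0$,
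the smallest phase $x_{0}$ satisfies $x_{0}\leq x^{\circ}$. A dominant phase
is isolated, so there is also a largest phase $x_{1}$ below $x_{*}$.

\emph{A lower barrier.} Let $\bs{p}$ minimize
$\Phi(\bs{p})-\Phi(x_{0}\bs{1})$ over the sequences with values in
$[x_{0},x_{*}]$ that equal $x_{0}$ outside $\{-\ell,\ldots,-1\}$. Then
$\bs{p}\leq\hat{\bs{s}}$. Also $\T(\bs{p})\geq\bs{p}$: where $p_{k}>x_{0}$
this follows from minimality and (\ref{gradient}), and where $p_{k}=x_{0}$ it
follows from (\ref{monotone}).

The trial sequence that equals $x_{*}$ on $\{-\ell,\ldots,-1\}$ shows that
the minimum is at most $\ell(U(x_{*})-U(x_{0}))+O(W)$. If
$\bs{p}\leq x_{1}\bs{1}$, Lemma~\ref{lemma_Jensen} bounds the minimum from
below by $\ell(\min_{[x_{0},x_{1}]}U-U(x_{0}))$. The minimum of $U$ on
$[x_{0},x_{1}]$ is attained at a phase, so it exceeds $U(x_{*})$. For large
$\ell$ we must therefore have $\max_{k}p_{k}>x_{1}$.

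\emph{The front.} Iterate the order-preserving map
$(\mathrm{id}+\T)/2$ from $\hat{\bs{s}}$. The iterates decrease, stay above
$\bs{p}$, and remain nonincreasing in $k$. Their limit is a front. Its left
limit is a phase in $(x_{1},x_{*}]$, and hence equals $x_{*}$. Its right
limit is a phase not exceeding $x^{\circ}<x_{*}$. This contradicts
Lemma~\ref{lemma_front}.

Under the second condition, reverse the order of the values. Use the running
maximum, the largest phase as $x_{0}$, and the smallest phase above $x_{*}$
as $x_{1}$, together with $T(S)<S$. The minimizer $\bs{p}$ of $\Phi$ then
satisfies $\T(\bs{p})\leq\bs{p}$ and $\min_{k}p_{k}<x_{1}$, and the same
contradiction follows.
\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{theorem2} and \ref{theorem3}}
\label{sec5_3}
We first carry Lemma~\ref{lemma_sweep} over to the SC-SCDMA system.

\begin{proposition} \label{proposition}
Fix a constant $\delta\in(0,\min(1,\beta_{0}/4)]$ and let
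$|\beta_{1}-\beta_{0}|\leq\delta$. The following hold for all large $W$.
\begin{enumerate}
\item If $x_{*}$ is dominant for the load $\beta_{1}$ and $h=-h_{0}$, then
$\mathcal{E}_{\mathrm{BP}}(\beta)\leq\xi(x_{*})+O(r^{-2})$ for
$\beta=\beta_{1}$ and for every $\beta\leq\beta_{1}-\delta/2$.
\item If $x_{*}$ is dominant for the load $\beta_{1}$ and $h=h_{0}$, then
$\mathcal{E}_{\mathrm{IO}}(\beta_{1})\geq\xi(x_{*})-O(r^{-2})$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For the first statement, let $\bs{s}$ be the sequence of
Theorem~\ref{theorem1} for BP. Define $s_{k}'=\min(s_{k},x_{*})$ for
$0\leq k<L$, and $s_{k}'=x_{*}$ for all other integers $k$. We claim that
$\T(\bs{s}')\leq\bs{s}'$, where $\T$ has load $\beta_{1}$. At a position with
$s_{k}'=x_{*}$ this follows from (\ref{monotone}). At a position with
$s_{k}'=s_{k}<x_{*}$, it suffices by (\ref{DE}) to check that
\begin{equation} \label{compare}
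J_{l}^{\beta_{1}}(\bs{s}';s_{k})\leq J_{l}^{\beta_{l}}(\bs{s};s_{k})
\qquad\hbox{for $l\in\partial k$},
\end{equation}
where indices on the right are read modulo $L$.

If $W\leq l<L$, then $\partial l\subset\{0,\ldots,L-1\}$, and
(\ref{compare}) follows from (\ref{monotone}) when $\beta=\beta_{1}$. When
$\beta\leq\beta_{1}-\delta/2$, lowering the load increases $q_{l}$ by at
least a positive constant, which exceeds the terms of order $1/r$. Every
other $l\in\partial k$ belongs to the initialization phase modulo $L$. For
such $l$, the right-hand side of (\ref{compare}) is at least
$1/(\sigma^{2}+\binit)-O(1/r)$. Since $x_{*}\leq1/\sigma^{2}+O(1/r)$, the
left-hand side is at most
$1/(\sigma^{2}+\beta_{1}\xi(1/\sigma^{2}))+O(1/r)$. Now (\ref{compare})
follows from (\ref{seed}) and $\beta_{1}\geq3\beta_{0}/4$. By
Lemma~\ref{lemma_sweep}, $s_{k}\geq x_{*}$ for all $k$, whatever $L$ is.

For the second statement, delete the initialization phase and add theobservation $\bs{z}=\sqrt{\gamma}\,\bs{b}+\bs{Z}$, where $\gamma=r^{-2}$ and
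$\bs{Z}$ is standard Gaussian. Let $\bs{s}$ be the sequence of
Theorem~\ref{theorem1} for genie-aided BP in this system. Define
$s_{k}'=\max(s_{k},x_{*})$ for $0\leq k<L$, and $s_{k}'=x_{*}$ elsewhere. The
deleted positions contribute $0\leq J_{l}^{\beta_{1}}$ to (\ref{DE}), so the
comparison above is reversed and $\T(\bs{s}')\geq\bs{s}'$. By
Lemma~\ref{lemma_sweep}, $s_{k}\leq x_{*}$ for all $k$.

Let $\bs{Y}'$ be $\bs{Y}$ without $\bs{y}_{0},\ldots,\bs{y}_{W-1}$. Let
$M(\gamma)$ and $M'(\gamma)$ be the minimum MSEs per symbol given
$(\bs{Y},\bs{z})$ and $(\bs{Y}',\bs{z})$, respectively. The genie bound gives
\begin{equation} \label{genie}
\liminf_{K\to\infty}M'(\gamma)\geq\xi(x_{*})-O(r^{-2}).
\end{equation}
The deleted vectors involve at most $2WK$ symbols, so that
\begin{equation}
I(\bs{b};\bs{z}|\bs{Y}')\leq I(\bs{b};\bs{Y}|\bs{Y}')
+I(\bs{b};\bs{z}|\bs{Y})\leq2WK\ln2+I(\bs{b};\bs{z}|\bs{Y}).
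\end{equation}
By the relation between mutual information and MSE~\cite{Guo05},
$I(\bs{b};\bs{z}|\bs{Y})=\frac{KL}{2}\int_{0}^{\gamma}M(u)du$, and likewise
for $\bs{Y}'$. Both MSEs are nonincreasing in the SNR. Hence
\begin{equation}
M(0)\geq M'(\gamma)-\frac{4W\ln2}{\gamma L}.
\end{equation}
Let $K\to\infty$ and then $L\to\infty$, and use (\ref{genie}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem2}]
Let $\nu=\beta-\bIO$ with $|\nu|\leq\delta$, and let $h=\pm h_{0}$. By
(\ref{U}), $U$ is within $O(|\nu|+1/r)$ of $\tilde{F}_{\bIO}$ in the $C^{2}$
norm on $[0,S]$. For small $\delta$ and large $W$ there are therefore exactly
three phases $x_{\rb}<x_{\ru}<x_{\rg}$, each within $O(|\nu|+1/r)$ of the
corresponding solution of (\ref{FP}). The value $U(x_{\ru})$ exceeds the
other two by a positive constant.

At a nondegenerate minimum, the displacement of the minimizer changes the
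value only to second order. We also have
$\vartheta(\beta)=\vartheta(\bIO)+O(|\nu|)$, and (\ref{eta}) gives
$\beta^{2}s^{2}\varphi(s)=(1-\eta)^{2}-\vartheta\beta\lambda$ at a solution
of (\ref{FP}). Together with (\ref{Ftilde}), these facts yield
\begin{equation}
U(x_{\rg})=F_{\bIO}(s_{\rg})+\nu C(s_{\rg})
+\frac{(1-\eta_{\rg})^{2}-\vartheta(\bIO)\bIO\lambda_{\rg}}{4r}
+O(\nu^{2}+r^{-2}),
\end{equation}
and the same formula for the bad phase. The two free energies are equal, so
that
\begin{equation} \label{gap}
U(x_{\rb})-U(x_{\rg})=\{C(s_{\rg})-C(s_{\rb})\}
\left(\frac{\kappa}{r}-\nu\right)+O(\nu^{2}+r^{-2}).
\end{equation}
Write $\nu^{2}\leq2(\kappa/r-\nu)^{2}+O(r^{-2})$. If $\delta$ is small and
$A$ is large, (\ref{gap}) shows that $x_{\rg}$ is dominant for
$-\delta\leq\nu\leq\kappa/r-\varepsilon$, and that $x_{\rb}$ is dominant for
$\kappa/r+\varepsilon\leq\nu\leq\delta$.

The two stable solutions of (\ref{FP}) decrease with $\beta$, because
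$\lambda<1$. Hence $x_{\rg}\geq s_{\rg}-O(1/r)$ in the first range and
$x_{\rb}\leq s_{\rb}+O(1/r)$ in the second. Proposition~\ref{proposition}
with $\beta_{1}=\beta$ proves both statements for $|\nu|\leq\delta$. Loads
below $\bIO-\delta$ are covered by taking $\beta_{1}=\bIO-\delta/2$. Finally,
(\ref{main}) follows for large $W$ from
$\xi(s_{\rg})<\xi(s_{\ru})<\xi(s_{\rb})$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem3}]
For $h=\pm h_{0}$, the function $U$ is within $O(1/r)$ of
$\tilde{F}_{\beta}$ in the $C^{2}$ norm. It has exactly one stationary point
$x_{*}$ near $s$, and its values at all other stationary points are larger by
a positive constant. Thus $x_{*}$ is dominant for large $W$. Since
$T'(s)=\lambda+O(1/r)$,
\begin{equation}
x_{*}=s+\frac{T(s)-s}{1-\lambda}+O(r^{-2})
=s+\frac{\beta\{\omega(s)s^{2}-\beta s^{3}\varphi(s)\}}{r(1-\lambda)}
+O(r^{-2}).
\end{equation}
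By (\ref{phi}) and (\ref{eta}), this is $s+\mu/r+O(r^{-2})$. Apply both parts
of Proposition~\ref{proposition} and use
$\mathcal{E}_{\mathrm{IO}}\leq\mathcal{E}_{\mathrm{BP}}$.
\end{IEEEproof}

\section{Conclusions} \label{sec6}
The BP threshold of the SC-SCDMA ensemble has been determined up to
$O(r^{-2}+e^{-\theta W})$ for every admissible row weight. In the range
(\ref{range}) it lies strictly above the IO threshold of dense CDMA. The
leading gain $\kappa/r$ is explicit, and no receiver for the ensemble can
improve it. Regular sparse spreading thus improves performance in addition to
reducing complexity, and spatial coupling makes the whole leading gain
available to BP.

Three questions are left open. First, we have not evaluated $A$, $\theta$, or
$W_{0}$, so the results do not certify a particular small design. Second, the
sign of $\beta_{\mathrm{BP}}^{(\mathrm{SC})}-\bIO$ is not determined once
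$1/r$ falls below $e^{-\theta W}$. Some upper limit on $r$ appears necessary,
since the numerical thresholds in \cite{TTK} for $r=\infty$, small $W$, and
long chains lie below $\bIO$. Third, the results concern exact BP. The
messages of BP with Gaussian approximation are not exact posterior means at
finite $r$, and our proof does not cover that receiver.

\appendices

\section{Proof of Theorem~\ref{theorem1}} \label{appA}
The estimates in the first two subsections hold for any incoming messages
that are posterior means. They are uniform in the iteration, and they apply
to both receivers.

\subsection{Function Nodes}
Consider a message $t$ from position $l$ to position $k$. Put
$\epsilon=c_{l}^{-1/2}$, so that $r\epsilon^{2}=\beta_{l}\leq\bmax$. Let
$m_{1},\ldots,m_{r-1}$ be the independent incoming messages, and define
\begin{equation} \label{Va}
V=\sigma^{2}+\epsilon^{2}\sum_{j=1}^{r-1}(1-m_{j}^{2}),\qquad
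a_{l,k}=\epsilon^{2}\E[1/V].
\end{equation}

\begin{lemma} \label{lemma_function}
The law of $t$ is symmetric. With $a=a_{l,k}$,
\begin{equation} \label{moments}
\E[t^{2}]=a-a^{2}+O(\epsilon^{6}),\qquad
\E[t^{4}]=3a^{2}+O(\epsilon^{6}),\qquad
\E[t^{6}]=O(\epsilon^{6}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Symmetry follows from the random sign of the edge. Multiply the chip by this
sign, condition on all signs and on the $m_{j}$, and subtract the known mean.
The observation becomes
\begin{equation}
Y=\sum_{j=0}^{r-1}X_{j}+w,\qquad X_{0}=\epsilon b,\qquad
X_{j}=\epsilon\chi_{j}(b_{j}-m_{j})\quad(j\geq1),
\end{equation}
where the $\chi_{j}$ are independent uniform signs. Under the conditioning,
the $X_{j}$ are independent and centered, $|X_{j}|\leq2\epsilon$, and
$\V[Y]=V+\epsilon^{2}$. Let $\Gamma=\sum_{j}\E[X_{j}^{3}]$. We compare
$t=\E[b|Y]$ with the linear estimate
$t_{0}=\epsilon Y/(V+\epsilon^{2})$.

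Take any $f$ with $\E[f(Y)^{2}]\leq1$, and put
$f_{j}(x)=\E[f(Y-X_{j}+x)]$. If $g$ denotes the density of $w$, then
\begin{equation}
f_{j}(x)=\E\left[f(Y)\frac{g(w-x+X_{j})}{g(w)}\right].
\end{equation}
By the Cauchy--Schwarz inequality, the first three derivatives of $f_{j}$ are
$O(1)$ on $|x|\leq2\epsilon$. Let $B_{1}$ and $B_{2}$ be the first two
derivatives of $x\mapsto\E[f(Y+x)]$ at zero. For every $j$,
\begin{equation}
B_{1}=\E[f_{j}'(X_{j})]=f_{j}'(0)+O(\epsilon^{2}),\qquad
B_{2}=\E[f_{j}''(X_{j})]=f_{j}''(0)+O(\epsilon).
\end{equation}
Taylor's formula now gives
\begin{equation} \label{Stein}
\E[X_{j}f(Y)]=\E[X_{j}f_{j}(X_{j})]
=\E[X_{j}^{2}]B_{1}+\tfrac{1}{2}\E[X_{j}^{3}]B_{2}+O(\epsilon^{4}).
\end{equation}
Also $\E[wf(Y)]=\sigma^{2}B_{1}$. Summing these identities, and using
(\ref{Stein}) for $j=0$ separately, we obtain
\begin{equation}
\E[Yf(Y)]=(V+\epsilon^{2})B_{1}+O(|\Gamma|+\epsilon^{2}),\qquad
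\E[bf(Y)]=\epsilon B_{1}+O(\epsilon^{3}).
\end{equation}
Hence $\E[(t-t_{0})f(Y)]=O(\epsilon|\Gamma|+\epsilon^{3})$. As $f$ is
arbitrary, the conditional second moment of $t-t_{0}$ is
$O(\epsilon^{2}\Gamma^{2}+\epsilon^{6})$.

We now remove the conditioning. The random signs give
$\E[\Gamma^{2}]=O(r\epsilon^{6})=O(\epsilon^{4})$, and therefore
\begin{equation} \label{linear}
\E[(t-t_{0})^{2}]=O(\epsilon^{6}).
\end{equation}
The message $t$ is a conditional expectation of
$\tanh(\epsilon(\epsilon b+w)/\sigma^{2})$, which is the posterior mean when
the interferers are known. Thus $\E[t^{6}]=O(\epsilon^{6})$. The same bound
holds for $t_{0}$, because $Y$ is sub-Gaussian with a bounded parameter.

Since $t_{0}$ is the orthogonal projection of $t$ onto the span of $Y$ under
the conditioning, (\ref{linear}) gives
$\E[t^{2}]=\E[\epsilon^{2}/(V+\epsilon^{2})]+O(\epsilon^{6})$. By
(\ref{linear}), the sixth-moment bounds, and the Cauchy--Schwarz inequality,
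$\E[t^{4}]=\E[t_{0}^{4}]+O(\epsilon^{6})$. The conditional fourth cumulant of
$Y$ is $O(\epsilon^{2})$, so that
$\E[t_{0}^{4}]=3\epsilon^{4}\E[V^{-2}]+O(\epsilon^{6})$. Finally,
$\V[1/V]=O(\epsilon^{2})$ gives
$\epsilon^{4}\E[V^{-2}]=a^{2}+O(\epsilon^{6})$.
\end{IEEEproof}

\subsection{Variable Nodes}
\begin{lemma} \label{lemma_variable}
Let $m$ combine the side observation with $d_{l}\leq c_{l}/(W+1)+1$ messages
from each undeleted position $l\in\partial k$, where the $d_{l}$ are fixed.
Then $\Sigma=\gamma+\sum_{l}d_{l}a_{l,k}$ lies in $[0,S]$, and
\begin{equation} \label{Gaussian}
\E[1-m^{2}]=\xi(\Sigma)+O(r^{-2}),\qquad
\E[(1-m^{2})^{2}]=-\xi'(\Sigma)+O(r^{-2}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The bound on $\Sigma$ follows from $a_{l,k}\leq1/(c_{l}\sigma^{2})$. Let $t$
be one incoming message, and let $\tilde{m}$ combine all the others. The two
come from conditionally independent observations of a uniform symbol. Their
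joint law therefore has density $1+\tilde{m}t$ with respect to the product of
their marginals. For a fixed polynomial $P$, it follows that $\E[P(m)]$ is
the expectation of
\begin{equation}
(1+\tilde{m}t)P\left(\frac{\tilde{m}+t}{1+\tilde{m}t}\right)
\end{equation}
under the product law. This function is bounded, and it is smooth for
$|t|\leq1/2$ uniformly in $\tilde{m}$. Its even part in $t$ is thus
$P_{0}(\tilde{m})+P_{1}(\tilde{m})t^{2}+P_{2}(\tilde{m})t^{4}+O(t^{6})$ on
all of $[-1,1]$, with bounded coefficients.

The posterior mean for an AWGN channel of SNR $a$ also satisfies
(\ref{moments}), as one sees by expanding $\tanh(a+\sqrt{a}Z)$. Replacing $t$
by this posterior mean changes $\E[P(m)]$ by $O(c_{l}^{-3})$. We make the
replacement on every edge in turn. The total error is
$O(\sum_{l}d_{l}c_{l}^{-3})=O(r^{-2})$, since $W+1\leq r$. The resulting
channel is AWGN with SNR $\Sigma$, and (\ref{xi}) completes the proof.
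\end{IEEEproof}

\subsection{Closing the Equations}
Let $i\to\infty$. The messages converge in law, so the preceding estimates
relate the limiting quantities to each other. Write
$\vartheta_{l}=\vartheta(\beta_{l})$ and $j_{l,k}=c_{l}a_{l,k}$, with
$j_{l,k}=0$ for a deleted position. Let $\Sigma_{k}$ be the sum in
Lemma~\ref{lemma_variable} with the random degrees (\ref{degrees}). Define
$s_{k}\in[0,S]$ by $\xi(s_{k})=\E[\xi(\Sigma_{k})]$. The limiting MSE at
position $k$ is then $\xi(s_{k})+O(r^{-2})$.

The random part of $\Sigma_{k}$ is a sum of at most $r$ independent terms of
size $O(1/r)$. Its third and fourth central moments are thus $O(r^{-2})$.
Expanding $\xi$ about $\E[\Sigma_{k}]$ and using (\ref{degrees}), we find
\begin{equation} \label{node}
s_{k}=\frac{1}{W+1}\sum_{l\in\partial k}\left[j_{l,k}
+\frac{\beta_{l}\vartheta_{l}}{r}\frac{\xi''(s_{k})}{2\xi'(s_{k})}
j_{l,k}^{2}\right]+O(r^{-2}).
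\end{equation}
For the message $m_{k,l}$ from $k$ to $l$, the single degree $d_{l}$ is
replaced by $d_{l}^{*}-1$. This changes the sum by $O(1/r)$ and its mean by
$(\vartheta_{l}-1)a_{l,k}$. The other degrees are independent of this one, so
Lemma~\ref{lemma_variable} gives
\begin{align}
\E[1-m_{k,l}^{2}]&=\xi(s_{k})
+\frac{\beta_{l}(\vartheta_{l}-1)}{r}j_{l,k}\xi'(s_{k})+O(r^{-2}),
\label{edge1}\\
\E[(1-m_{k,l}^{2})^{2}]&=-\xi'(s_{k})+O(1/r). \label{edge2}
\end{align}

Now fix an undeleted $l$, and let $q_{l}$ and $\varphi$ be formed with the
load $\beta_{l}$. The variable $V\geq\sigma^{2}$ in (\ref{Va}) also has third
and fourth central moments $O(r^{-2})$. Hence
\begin{equation} \label{inverse}
j_{l,k}=\frac{1}{\E[V]}+\frac{\V[V]}{\E[V]^{3}}+O(r^{-2}).
\end{equation}
In particular, $j_{l,k}=q_{l}+O(1/r)$. The sum defining $V$ contains $r_{0}$
terms from each position in $\partial l$, except that one term from position
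$k$ is missing. Therefore (\ref{edge1}) and (\ref{edge2}) give
\begin{align}
\E[V]&=\frac{1}{q_{l}}+\frac{\beta_{l}}{r}\left[
\beta_{l}(\vartheta_{l}-1)q_{l}\,\overline{(\xi')}_{l}-\xi(s_{k})\right]
+O(r^{-2}),\\
\V[V]&=-\frac{\beta_{l}^{2}}{r}\left[\overline{(\xi')}_{l}
+\overline{(\xi^{2})}_{l}\right]+O(r^{-2}).
\end{align}
Substitution into (\ref{inverse}) yields
\begin{equation}
j_{l,k}=q_{l}+\frac{\beta_{l}}{r}\left[\xi(s_{k})q_{l}^{2}
-\beta_{l}q_{l}^{3}\bar{\varphi}_{l}\right]+O(r^{-2}).
\end{equation}
Inserting this into (\ref{node}) proves (\ref{DE}).

\section{Proof of Lemma~\ref{lemma_three}} \label{appB}
Put $s=e^{u}$. By (\ref{xi2}),
\begin{equation} \label{logconcave}
\ln(-s^{2}\xi'(s))=2u-\frac{e^{u}}{2}+\ln\E[\sech^{3}(e^{u/2}|Z|)].
\end{equation}
Substitute $|Z|=e^{v}$. The density of $v$ is proportional to
$\exp(v-e^{2v}/2)$, which is log-concave. The function
$y\mapsto\ln\cosh(e^{y})$ is convex, since $x\tanh x$ increases for $x>0$.
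The integrand is therefore jointly log-concave in $(u,v)$. Pr\'ekopa's
theorem~\cite{Prekopa73} states that a marginal of a log-concave function is
log-concave. Hence the last term in (\ref{logconcave}) is concave, and the
whole expression has a strictly negative second derivative in $u$.

The derivative of $1/s-\beta\xi(s)-\sigma^{2}$ is
$-s^{-2}(1+\beta s^{2}\xi'(s))$. By the above, it has at most two zeros,
counted with multiplicity. Rolle's theorem proves the first statement.

At a minimizer of $F_{\beta}$ we have $\lambda\leq1$. If $\lambda=1$, the
zero of $F_{\beta}'$ there is multiple and of odd order, so it is triple.
Then $s$ is the unique maximizer of (\ref{logconcave}), the condition
$\lambda=1$ determines $\beta$, and (\ref{FP}) determines $\sigma^{2}$.

\section{Proof of Lemma~\ref{lemma_front}} \label{appC}
We join a front to its shift by a path of approximate solutions, and
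integrate (\ref{gradient}) along the path. Write the equation of the front as
\begin{equation} \label{layers}
u=(\bar{\xi},\bar{\varphi}),\qquad
v^{(1)}=\Bigl\langle q-\frac{\beta^{2}}{r}q^{3}\bar{\varphi}\Bigr\rangle,
\qquad v^{(2)}=\langle q^{2}\rangle,\qquad
s=h+v^{(1)}+\frac{\beta}{r}\omega(s)v^{(2)}.
\end{equation}
Five nonlinear functions occur here: $\xi$ and $\varphi$ as functions of $s$,
the two expressions inside $\langle\cdot\rangle$ as functions of $u$, and
$\omega(s)v^{(2)}$. Let $\psi$ denote any of them. Since $s$ takes values in
the compact interval $I\subset(0,\infty)$, there is a constant $\rho>0$ such
that each $\psi$ is holomorphic and $O(1)$ on the polydisc of radius $2\rho$
about every value of its argument. We take $\rho$ so small that the real
$\rho$-neighborhood of $I$ lies in $[0,S]$.

\subsection{Bounds on Finite Differences}
Let $\Delta f_{k}=f_{k+1}-f_{k}$. Put $n=\lfloor\theta_{1}W\rfloor$, where
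$\theta_{1}$ is a small constant. For $0\leq R\leq6n$, define
\begin{equation}
\|f\|_{k}=\sum_{j=0}^{n}\frac{R^{j}}{j!}
\max_{0\leq i\leq n-j}|\Delta^{j}f_{k+i}|,\qquad
[f]=\sup_{k}\|f-f_{k}\bs{1}\|_{k}.
\end{equation}
The discrete Leibniz rule
$\Delta^{j}(fg)_{k}=\sum_{i}\binom{j}{i}\Delta^{i}f_{k}\,
\Delta^{j-i}g_{k+i}$ shows that $\|fg\|_{k}\leq\|f\|_{k}\|g\|_{k}$. Suppose
that every component $f$ of the argument of $\psi$ satisfies $[f]\leq\rho$.
Expanding $\psi$ in its Taylor series about the value at $k$ then gives
\begin{equation} \label{compose}
\sup_{k}\|\psi(f)\|_{k}=O(1).
\end{equation}
The first difference of a window average of $f$ is the difference of two
translates of $f$, divided by $W+1$. Hence either window average $\hat{f}$
satisfies
\begin{equation} \label{smooth}
[\hat{f}]\leq\frac{2(n+R)}{W+1}\sup_{k}\|f\|_{k}
\leq14\theta_{1}\sup_{k}\|f\|_{k}.
\end{equation}

Assume that $[s]\leq\rho$. Applying (\ref{compose}) and (\ref{smooth}) to the
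relations in (\ref{layers}) in turn, we obtain $[u]=O(\theta_{1})$, then
$[v^{(1)}],[v^{(2)}]=O(\theta_{1})$, and finally $[s]=O(\theta_{1}+1/r)$. For
small $\theta_{1}$ and large $W$, all of these are at most $\rho/2$. At $R=0$
the bound (\ref{compose}) needs no assumption, so $[s]\leq\rho/2$ there. As
$[s]$ is continuous in $R$, it can never reach $\rho$. We conclude that, for
$R=6n$, the seminorms of $s$, $u$, $v^{(1)}$, and $v^{(2)}$ are at most
$\rho/2$.

\subsection{Interpolation}
Define the Newton interpolation operator
\begin{equation}
\mathcal{I}_{z}f=\sum_{j=0}^{n}\binom{z}{j}\Delta^{j}f.
\end{equation}
It commutes with both window averages. For complex $|z|\leq5n$ we have
$|\binom{z}{j}|\leq R^{j}/j!$, and so
$|(\mathcal{I}_{z}f)_{k}-f_{k}|\leq[f]$. If $f$ is the argument of $\psi$ in
(\ref{layers}), the function $z\mapsto\psi((\mathcal{I}_{z}f)_{k})$ is
therefore holomorphic and $O(1)$ on this disc. Its interpolating polynomial
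at $z=0,\ldots,n$ is $(\mathcal{I}_{z}\psi(f))_{k}$. Hermite's formula for
the interpolation error, integrated over $|z|=5n$, gives
\begin{equation} \label{commute}
\sup_{k}\left|\psi((\mathcal{I}_{t}f)_{k})
-(\mathcal{I}_{t}\psi(f))_{k}\right|
=O\left(\frac{n^{n+1}}{(4n)^{n+1}}\right)=O(4^{-n})
\qquad\hbox{for $t\in[0,1]$.}
\end{equation}
Put $\bs{s}^{t}=\mathcal{I}_{t}\bs{s}$. We apply (\ref{commute}) to the
relations in (\ref{layers}) in turn, using that each $\psi$ is Lipschitz.
This shows
\begin{equation} \label{residual}
\sup_{k}|\T_{k}(\bs{s}^{t})-s_{k}^{t}|=O(4^{-n}).
\end{equation}

\subsection{Change of Potential}
We have $\bs{s}^{0}=\bs{s}$, and $\bs{s}^{1}$ is the shift of $\bs{s}$ by one
position. Monotonicity gives $\sum_{k}|\Delta s_{k}|\leq S$, and hence
$\sum_{k}|\Delta^{j}s_{k}|\leq2^{j-1}S$ for $j\geq1$. On $[0,1]$, the
derivative of $\binom{t}{j}$ is a sum of $j$ terms, each at most $1/j$ in
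absolute value. Thus
\begin{equation} \label{speed}
\sum_{k}\left|\frac{ds_{k}^{t}}{dt}\right|\leq2^{n}S.
\end{equation}
The termwise difference $\Phi(\bs{s}^{1})-\Phi(\bs{s}^{0})$ telescopes to
$U(s_{+\infty})-U(s_{-\infty})$. By (\ref{gradient}), (\ref{residual}), and
(\ref{speed}),
\begin{equation}
U(s_{+\infty})-U(s_{-\infty})
=\frac{\beta}{2}\int_{0}^{1}\sum_{k}\xi'(s_{k}^{t})
\left(\T_{k}(\bs{s}^{t})-s_{k}^{t}\right)\frac{ds_{k}^{t}}{dt}\,dt
=O(2^{-n}).
\end{equation}
This proves the lemma with $\theta=\theta_{1}\ln2$.

\end{document}
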